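\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cO}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Inverse electromagnetic scattering in a piecewise homogeneous medium: uniqueness from the absorbed power}
\author{Claude}
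\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An impenetrable obstacle, perfectly conducting on one part of its boundary and of impedance type on the rest, lies inside a homogeneous absorbing body. Liu, Zhang and Yang showed that the electric far field patterns of all plane waves at one frequency determine the surface of the body, the obstacle and its boundary condition. We give a short proof of this theorem. The data determine the absorbed power. By the Hahn--Banach theorem they therefore determine which far fields can be radiated by currents in the body, and a dipole field is among these only if its pole lies in the closed body. The obstacle is then identified by a Runge argument. The direct problem is also solved in full, starting from the Lax--Milgram lemma. The proof uses no boundary integral equations, Fredholm theory, interior transmission problems or sequences of singular sources.
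\end{abstract}

\section{Introduction}

We study the scattering of time-harmonic electromagnetic waves of frequency $\omega>0$ by a penetrable body that contains an impenetrable obstacle, in the setting of Liu, Zhang and Yang \cite{LZY}. The obstacle is a bounded open set $\Om_2\subset\R^3$ with $C^2$ boundary $S_1=\ov\G_1\cup\ov\G_2$, where $\G_1,\G_2$ are disjoint, relatively open and possibly empty. A closed $C^{2,\alpha}$ surface $S_0$ splits $U:=\R^3\setminus\ov{\Om_2}$ into two connected open sets, the exterior $\Om_0$ and the layer $\Om_1$. The whole body is $\Om:=\R^3\setminus\ov{\Om_0}\supset\ov{\Om_2}$. On every closed surface $\nu$ is the outward unit normal and $v_T:=(\nu\times v)\times\nu$. The product $a\cdot b$ on $\C^3$ is bilinear.

The medium in $\Om_j$ $(j=0,1)$ has constant permittivity $\eps_j>0$ and permeability $\mu_j>0$. The conductivity is zero in $\Om_0$ and a constant $\sigma_1$ in $\Om_1$. Put
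\[
\eps_r=\frac{\eps_1+i\sigma_1/\omega}{\eps_0},\quad \mu_r=\frac{\mu_1}{\mu_0},\quad
\la_E=\eps_r^{-1/2},\quad\la_H=\mu_r^{-1/2},\quad
k_0=\omega\sqrt{\eps_0\mu_0},\quad k_1=\frac{k_0}{\la_E\la_H}.
\]
As in the main theorem of \cite{LZY}, we assume $\im k_1>0$, which means that $\im\eps_r>0$.

The incident fields are the plane waves
$E^i(x,d,q)=ik_0(d\times q)\times d\,e^{ik_0x\cdot d}$ with $d\in S^2$, $q\in\R^3$, and their finite complex linear combinations. The \emph{direct problem} is to find $E=E^i+E^s$, $H$, $F$, $G$ with
\begin{align}
\curl E=ik_0H,\qquad \curl H&=-ik_0E &&\text{in }\Om_0,\label{p1}\\
\curl F=ik_1G,\qquad \curl G&=-ik_1F &&\text{in }\Om_1,\label{p2}\\
\nu\times E=\la_E\,\nu\times F,\qquad \nu\times H&=\la_H\,\nu\times G&&\text{on }S_0,\label{p3}\\
\nu\times F=0\ \text{ on }\G_1,\qquad \nu\times G&=\frac{\la}{k_1}F_T&&\text{on }\G_2,\label{p4}
\end{align}
where $\la>0$ is a constant and $E^s$ is \emph{radiating}:
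\begin{equation}\label{p5}
\curl E^s\times x-ik_0|x|E^s\to0\qquad\text{uniformly as }|x|\to\infty .
\end{equation}
Then $E^s(x)=|x|^{-1}e^{ik_0|x|}\{E^\infty(\wh x)+O(|x|^{-1})\}$ with $\wh x=x/|x|$. For a plane wave we write $E^\infty(\wh x,d,q)$ for this far field pattern.

The \emph{inverse problem} is to recover $S_0$, $\Om_2$ and the boundary condition $\mathscr B$ in \eqref{p4} from $E^\infty(\wh x,d,q)$ for all $\wh x,d,q$, when $k_0,k_1,\la_E,\la_H$ are known. By $\mathscr B$ we mean the two parts $\ov\G_1,\ov\G_2$ of $S_1$ together with, if $\G_2\ne\emptyset$, the number $\la$. The main theorem of \cite{LZY}, which is Theorem \ref{main} below, says that this problem has at most one solution.

Uniqueness for penetrable scatterers is usually proved by letting singular sources approach the interface. This method is due to Isakov \cite{Is}. It was simplified by Kirsch and Kress \cite{KK} and adapted to Maxwell's equations by H\"ahner \cite{Ha}. The proof in \cite{LZY} follows H\"ahner and rests on $L^2$ estimates for a system of five boundary integral equations. A second family of singular sources then locates the obstacle. Cakoni and Colton \cite{CC} treated anisotropic media by means of the interior transmission problem. The simplest later argument we know for bodies with buried objects is that of Yang, Zhang and Zhang \cite{YZZ18}. It combines singular sources, $L^p$ estimates from integral equations, and an interior transmission problem in a small domain. It needs no absorption, but it takes the solvability of the direct problem as given and recovers only the interface.

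Our proof makes direct use of the absorption. Its closest relative is Kirsch's factorization method \cite{Ki,KG}, which was applied to acoustic media with buried objects in \cite{YZZ13,QYZ}. From that method we take the idea of testing whether the far field of a cut-off point source lies in a range determined by the data. The link between the far field and the absorbed power is classical \cite{CK95}. The passage from an inequality to a range inclusion is the principle of Douglas \cite{Do}, also used for localized potentials \cite{Ge}. Our point is that, for uniqueness, these ideas need neither a factorization of the far field operator nor a range identity. An elementary extension across $S_0$ (Lemma \ref{lift}) deals with the jump of the permeability and with the unknown obstacle at once.

In Section \ref{sec2} we solve the direct problem by the classical method of limiting absorption, with the same extension supplying the uniform bound. Section \ref{sec3} determines the interface. Section \ref{sec4} determines the obstacle and $\mathscr B$ by the Runge duality argument of Lax \cite{Lax}; see \cite{HLL} for its use with Maxwell's equations. No result of \cite{LZY} is used.

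\section{The direct scattering problem}\label{sec2}

Let $\eps=\mu=1$ in $\Om_0$ and $\eps=\eps_r$, $\mu=\mu_r$ in $\Om_1$, and put $\eta=\la/\mu_r$. We extend $E$ to $U$ by setting $E:=\la_EF$ in $\Om_1$. Then \eqref{p1}--\eqref{p4} become
\[
\curl\mu^{-1}\curl E=k_0^2\eps E\ \text{ in }U,\qquad
\nu\times E=0\ \text{ on }\G_1,\qquad \nu\times\curl E=i\la E_T\ \text{ on }\G_2 .
\]
We use the usual Hilbert space
\[
X:=\{v\in H(\curl,U):\ \nu\times v\in L^2(S_1)^3,\ \ \nu\times v=0\text{ a.e.\ on }S_1\setminus\G_2\}
\]
with the graph norm, and we write $v\in X_\loc$ if $\zeta v\in X$ for all $\zeta\in C_c^\infty(\R^3)$. Define the symmetric bilinear form $a$ and the \emph{absorbed power} $P$ by
\begin{align*}
a(u,v)&:=\int_U\big(\mu^{-1}\curl u\cdot\curl v-k_0^2\eps\,u\cdot v\big)\,dx-i\eta\int_{\G_2}u_T\cdot v_T\,ds,\\
P(v)&:=k_0^2\im\eps_r\int_{\Om_1}|v|^2\,dx+\eta\int_{\G_2}|v_T|^2\,ds .
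\end{align*}
A \emph{current} is a linear functional $f$ on $X_\loc$ such that $|f(v)|\le C\,P(v)^{1/2}$ for all $v$. Since $\im\eps_r>0$, every $J\in L^2(\Om_1)^3$ defines a current $v\mapsto\int_{\Om_1}J\cdot v\,dx$. A \emph{solution with current $f$} is a field $u\in X_\loc$ such that
\begin{equation}\label{weak}
a(u,v)=f(v)\qquad\text{for all $v\in X$ of bounded support.}
\end{equation}
Every such field satisfies $\curl\curl u=k_0^2u$ in $\Om_0$. The \emph{total field} of $E^i$ is a solution $E$ with current $0$ such that $E-E^i$ is radiating. By Green's formula, a solution of \eqref{p1}--\eqref{p5} that is continuous up to the boundaries, as in \cite{LZY}, is a total field in this sense. So our results cover such solutions.

Below, $B_R$ is a ball centered at the origin and containing $\ov\Om$, and
\[
[u,v]:=\int_{\pa B_R}\big(\nu\times\curl u\cdot v-\nu\times\curl v\cdot u\big)\,ds .
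\]
Besides basic functional analysis and Green's formula, we use three textbook facts.
\begin{itemize}
\item[(a)] A distributional solution of $\curl\curl u=k^2u$, with $k\ne0$ constant, satisfies $\Delta u+k^2u=0$. Hence it is real analytic and obeys the interior elliptic estimates.
\item[(b)] \cite[Chapter 6]{CK} A solution of $\curl\curl u=k_0^2u$ outside a ball is radiating if and only if its components satisfy the Sommerfeld condition. In that case $u^\infty$ is tangential, $\curl u=ik_0\wh x\times u+O(|x|^{-2})$, and, for large $R$,
\begin{equation}\label{far}
[u,p\,e^{ik_0x\cdot d}]=4\pi\,p\cdot u^\infty(-d),\qquad d\in S^2,\quad p\cdot d=0 .
\end{equation}
If $u^\infty=0$, then $u=0$ outside the ball (Rellich's lemma).
\item[(c)] \cite[Theorem 1.5.1.2]{Gr} As $S_0$ is of class $C^{1,1}$, for each $\varphi\in H^{1/2}(S_0)$ there is $W\in H^2(\Om)$ with $W=0$ and $\pa_\nu W=\varphi$ on $S_0$, and $\|W\|_{H^2(\Om)}\le C\|\varphi\|_{H^{1/2}(S_0)}$.
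\end{itemize}

Let $a_R$ be the form $a$ with $U$ replaced by $U\cap B_R$. Let $u$ be a solution with current $f$, and let $v\in X_\loc$ be smooth in $\Om_0$. Choose $\zeta\in C_c^\infty(B_R)$ equal to $1$ near $\ov\Om$. Applying \eqref{weak} to $\zeta v$ and integrating by parts against $(1-\zeta)v$, we get
\begin{equation}\label{green}
a_R(u,v)=f(v)-\int_{\pa B_R}\nu\times\curl u\cdot v\,ds .
\end{equation}
For $f=0$ and $v=\ov u$, the imaginary part of \eqref{green} is the energy balance
\begin{equation}\label{energy}
P(u)=\im\int_{\pa B_R}\nu\times\curl u\cdot\ov u\,ds .
\end{equation}

\begin{theorem}\label{unique}
The only radiating solution with current $0$ is $u=0$.
\end{theorem}

\begin{proof}
Letting $R\to\infty$ in \eqref{energy} gives $P(u)=-k_0\|u^\infty\|^2_{L^2(S^2)}$, so both sides vanish. Thus $u=0$ in $\Om_1$, and $u=0$ in $\Om_0$ by Rellich's lemma and analyticity.
\end{proof}

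The next lemma continues a smooth exterior field into the layer at the cost of an $L^2$ current.

\begin{lemma}\label{lift}
Let $w\in C^\infty(\R^3)^3$ vanish near $\ov{\Om_2}$. There are $\wh w\in X_\loc$ and $J_w\in L^2(\Om_1)^3$ such that $\wh w=w$ in $\Om_0$,
\begin{equation}\label{lift1}
a(\wh w,v)=\int_{\Om_0}(\curl\curl w-k_0^2w)\cdot v\,dx+\int_{\Om_1}J_w\cdot v\,dx
\end{equation}
for all $v\in X$ of bounded support, and
\begin{equation}\label{lift2}
P(\wh w)^{1/2}+\|J_w\|_{L^2(\Om_1)}\le C\big(\|w\|_{L^2(\Om)}+\|\curl w\|_{H^1(\Om)}\big).
\end{equation}
\end{lemma}

\begin{proof}
By (c), choose $W\in H^2(\Om)^3$ with $W=0$ and $\pa_\nu W=\curl w\times\nu$ on $S_0$, and with $\|W\|_{H^2(\Om)}\le C\|\curl w\|_{H^1(\Om)}$. After multiplication by a fixed cut-off function, $W$ vanishes near $\ov{\Om_2}$. On $S_0$ we have $\curl W=\nu\times\pa_\nu W=(\curl w)_T$. Set $\wh w:=w$ in $\Om_0$ and
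\[
\wh w:=w+(\mu_r-1)W,\qquad J_w:=\mu_r^{-1}\curl\curl\wh w-k_0^2\eps_r\wh w\qquad\text{in }\Om_1 .
\]
Neither $\nu\times\wh w$ nor $\nu\times\mu^{-1}\curl\wh w$ jumps across $S_0$, and $\wh w=0$ near $S_1$. Integration by parts gives \eqref{lift1}. The bound \eqref{lift2} follows from that for $W$.
\end{proof}

\begin{theorem}\label{exist}
For each current $f$ there is exactly one radiating solution with current $f$. Each incident field has exactly one total field.
\end{theorem}

\begin{proof}
Uniqueness is Theorem \ref{unique}. For $0\le\delta<1$ put $\kappa_\delta=(k_0^2+i\delta)^{1/2}$ and $\Phi_\delta(x)=e^{i\kappa_\delta|x|}/(4\pi|x|)$. For $\delta>0$, the form $a_\delta(u,v):=a(u,v)-i\delta\int_{\Om_0}u\cdot v\,dx$ satisfies
\[
-\im a_\delta(v,\ov v)=P(v)+\delta\|v\|^2_{L^2(\Om_0)},\qquad
\re a_\delta(v,\ov v)\ge c\|\curl v\|^2_{L^2(U)}-C\|v\|^2_{L^2(U)} .
\]
Hence $|a_\delta(v,\ov v)|\ge c_\delta\|v\|_X^2$, and the Lax--Milgram lemma gives $u_\delta\in X$ with $a_\delta(u_\delta,v)=f(v)$ for all $v\in X$. Taking $v=\ov{u_\delta}$, we get $P(u_\delta)\le CP(u_\delta)^{1/2}$. So $P(u_\delta)\le C$. Here and below $C$ does not depend on $\delta$.

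To bound $u_\delta$ in $\Om_0$, fix $\chi\in C^\infty(\R^3)$ equal to $1$ near $\ov{\Om_0}$ and to $0$ near $\ov{\Om_2}$. For $g\in C_c^\infty(\Om_0\cap B_R)^3$ put
\[
A:=\Phi_\delta*g,\qquad w:=\chi\,(A+\kappa_\delta^{-2}\nabla\dive A).
\]
Then $w$ is smooth, decays exponentially with its derivatives, and satisfies $\curl\curl w-\kappa_\delta^2w=g$ in $\Om_0$. Since $|\Phi_\delta|\le1/(4\pi|x|)$ and $\Delta A=-g-\kappa_\delta^2A$, we have $\|A\|_{H^2(B_R)}\le C\|g\|_{L^2}$. Moreover $\curl w=\chi\curl A$ outside $\supp\nabla\chi$. That set has positive distance from $\Om_0$, so every derivative of $A$ is bounded on it by $C\|g\|_{L^2}$. The right side of \eqref{lift2} is therefore at most $C\|g\|_{L^2}$. By the decay of $w$, we have $\wh w\in X$ and \eqref{lift1} holds for all $v\in X$. Taking $v=u_\delta$ and using the symmetry of $a_\delta$, we obtain
\[
\Big|\int_{\Om_0}g\cdot u_\delta\,dx\Big|=\Big|f(\wh w)-\int_{\Om_1}J_w\cdot u_\delta\,dx\Big|\le C\|g\|_{L^2}.
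\]
Thus $u_\delta$ is bounded in $L^2(U\cap B_R)$ for every $R$. The test field $\zeta^2\ov{u_\delta}$, with $\zeta\in C_c^\infty(\R^3)$ real, gives
$\|\zeta\curl u_\delta\|_{L^2}^2\le C(1+\|\zeta\curl u_\delta\|_{L^2})$, so $\zeta u_\delta$ is bounded in $X$. Along a sequence $\delta\to0$, the fields $u_\delta$ therefore converge locally weakly to a solution $u$ of \eqref{weak}. By interior estimates, all derivatives converge locally uniformly in $\Om_0$.

Let $\psi$ be smooth, equal to $0$ near $\ov\Om$ and to $1$ outside a ball. The fields $h_\delta:=-(\Delta+\kappa_\delta^2)(\psi u_\delta)$ are supported in $\supp\nabla\psi$ and converge uniformly to some $h$. Since $\psi u_\delta\in L^2(\R^3)^3$ and $\kappa_\delta^2\notin\R$, we have $\psi u_\delta=\Phi_\delta*h_\delta$. Hence $\psi u=\Phi_0*h$, and $u$ is radiating by (b).

Finally, given $E^i$, apply Lemma \ref{lift} to $w=\chi E^i$. Subtracting from $\wh w$ the radiating solution with current $J_w$ gives the total field.
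\end{proof}

\begin{lemma}[Reciprocity]\label{rec}
If $u$ is the radiating solution with current $f$ and $E$ is the total field of $E^i$, then $f(E)=[u,E^i]$.
\end{lemma}

\begin{proof}
Formula \eqref{green} and $a_R(u,E)=a_R(E,u)$ give $f(E)=[u,E^i]+[u,E^s]$. The last term is independent of $R$ by Green's formula, and it tends to $0$ as $R\to\infty$ by (b).
\end{proof}

\section{Unique determination of the interface $S_0$}\label{sec3}

From now on we consider two scatterers, mark the objects belonging to the second with a tilde, and assume that
\begin{equation}\label{same}
E^\infty(\wh x,d,q)=\wi E^\infty(\wh x,d,q)\qquad\text{for all }\wh x,d\in S^2,\ q\in\R^3 .
\end{equation}
The symbols $E$ and $\wi E$ always denote the total fields of the same incident field. By linearity and Rellich's lemma they agree outside a large ball. So \eqref{energy} shows that the two scatterers absorb the same power:
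\begin{equation}\label{power}
P(E)=\wi P(\wi E)\qquad\text{for every incident field.}
\end{equation}

\begin{lemma}\label{range}
Let $u$ be a radiating solution, with any current, for the first scatterer. Then there is a radiating solution $\wi u$, with some current, for the second scatterer such that $\wi u^\infty=u^\infty$.
\end{lemma}

\begin{proof}
Let $f$ be the current of $u$. By \eqref{power}, $|f(E)|\le C\wi P(\wi E)^{1/2}$. Thus $\wi E\mapsto f(E)$ is a well-defined linear functional on the total fields of the second scatterer. By the Hahn--Banach theorem for the seminorm $\wi P^{1/2}$, it extends to a current $\wi f$. Let $\wi u$ be the radiating solution with this current. Lemma \ref{rec} gives
\[
[u,E^i]=f(E)=\wi f(\wi E)=[\wi u,E^i]
\]
for every $E^i$. Hence $u^\infty=\wi u^\infty$ by \eqref{far}.
\end{proof}

\begin{theorem}\label{interface}
If \eqref{same} holds, then $S_0=\wi S_0$.
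\end{theorem}

\begin{proof}
Fix $z\in\Om$ and a vector $p\ne0$. The dipole field $M(x):=\curl\big(p\,\Phi_0(x-z)\big)$ is a radiating solution of $\curl\curl M=k_0^2M$ in $\R^3\setminus\{z\}$, and it is unbounded near $z$. Take a smooth function $\chi$ equal to $1$ near $\ov{\Om_0}$ and to $0$ near $\ov{\Om_2}\cup\{z\}$. Lemma \ref{lift} with $w=\chi M$ gives a radiating solution for the first scatterer, with current $J_w$, that equals $M$ in $\Om_0$.

By Lemma \ref{range}, some radiating solution $\wi u$ for the second scatterer has the far field of $M$. By Rellich's lemma and analyticity, $\wi u=M$ in the connected set $\wi\Om_0\setminus\{z\}$. Since $\wi u$ is smooth in $\wi\Om_0$, it follows that $z\notin\wi\Om_0$.

So the open set $\wi\Om_0$ does not meet $\Om$, and hence lies in $\R^3\setminus\ov\Om=\Om_0$. Exchanging the two scatterers gives $\Om_0=\wi\Om_0$.
\end{proof}

\section{Unique determination of the obstacle and its boundary condition}\label{sec4}

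We need a continuation property and an approximation property, each for a single scatterer.

\begin{lemma}\label{ucp}
Let $\cO$ be a connected open set with $\ov{\Om_0}\subset\cO\subset U$. If $u\in H_\loc(\curl,\cO)$ satisfies $\curl\mu^{-1}\curl u=k_0^2\eps u$ in $\cO$ and vanishes in $\Om_0$, then $u=0$ in $\cO$.
\end{lemma}

\begin{proof}
Since $u=0$ in $\Om_0$, the equation remains true if $\eps,\mu$ are replaced by $\eps_r,\mu_r$ everywhere. So $\curl\curl u=k_1^2u$ in $\cO$, and $u$ is analytic there.
\end{proof}

\begin{lemma}\label{runge}
Let $B$ be an open ball with $\ov B\subset\Om_1$, and let $\curl\curl E_0=k_1^2E_0$ in $\R^3$. Then there are total fields that converge to $E_0$ in $L^2(B)^3$, and hence, by {\rm(a)}, locally uniformly in $B$ with all derivatives.
\end{lemma}

\begin{proof}
Let $J\in L^2(B)^3$ satisfy $\int_BJ\cdot E\,dx=0$ for all total fields $E$. It suffices to show that $\int_BJ\cdot E_0\,dx=0$. Extend $J$ by zero and let $u$ be the radiating solution with current $J$. By Lemma \ref{rec} and \eqref{far}, $u^\infty=0$. So $u=0$ in $\Om_0$, and then in $U\setminus\ov B$ by Lemma \ref{ucp}. For $\zeta\in C_c^\infty(\Om_1)$ equal to $1$ near $\ov B$, this gives
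\[
\int_BJ\cdot E_0\,dx=a(u,\zeta E_0)=\mu_r^{-1}\int_{\Om_1}u\cdot(\curl\curl-k_1^2)(\zeta E_0)\,dx=0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{obstacle}
If \eqref{same} holds and $S_0=\wi S_0$, then $\Om_2=\wi\Om_2$ and $\mathscr B=\wi{\mathscr B}$.
\end{theorem}

\begin{proof}
Let $\cO$ be the unbounded component of $U\cap\wi U$. For every incident field, $E=\wi E$ in $\Om_0$ by Rellich's lemma and analyticity. Hence $E=\wi E$ in $\cO$ by Lemma \ref{ucp}.

Suppose that $\cO\ne\wi U$. As $\wi U$ is connected, it contains a point $z\in\pa\cO$. This point lies in $\ov U$ but not in $U\cap\wi U$. So $z\in S_1$, and therefore $z\in\wi\Om_1$. Choose an open neighborhood $N\subset\wi\Om_1$ of $z$ such that $N\cap U$ is connected. Since $N$ meets $\cO$, we have $N\cap U\subset\cO$. Fix a point $y\in N\cap(\G_1\cup\G_2)$. Every total field $\wi E$ is smooth in $N$ and agrees with $E$ in $N\cap U$. It therefore satisfies, at the point $y$,
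\begin{equation}\label{pt}
\nu\times\wi E=0\quad\text{if }y\in\G_1,\qquad\qquad
\nu\times\curl\wi E-i\la\wi E_T=0\quad\text{if }y\in\G_2 .
\end{equation}
Apply Lemma \ref{runge} to the second scatterer and a small ball centered at $y$. It shows that \eqref{pt} also holds for
\[
E_0(x)=p\,e^{ik_1\nu(y)\cdot(x-y)},\qquad p\cdot\nu(y)=0,\quad p\in\R^3\setminus\{0\} .
\]
But for this field the two left sides in \eqref{pt} are $\nu(y)\times p$ and $-i(k_1+\la)p$, and neither is zero. Hence $\cO=\wi U$, and by symmetry $\cO=U$. Thus $\Om_2=\wi\Om_2$, and $E=\wi E$ in $U$.

It remains to compare the boundary conditions. Let $\Sigma$ be $\G_1\cap\wi\G_2$, or $\G_2\cap\wi\G_1$, or, in case $\la\ne\wi\la$, the set $\G_2\cap\wi\G_2$. We claim that $\Sigma=\emptyset$. If not, take a ball $B\subset\Om$ centered on $\Sigma$ with $B\cap S_1\subset\Sigma$. Every total field satisfies $E_T=0$ on $B\cap S_1$. In the first two cases this is the perfect conductor condition. In the third it follows by subtracting the two equations \eqref{weak} for $v\in C_c^\infty(B)^3$.

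In all three cases one of the scatterers has an impedance condition on $\Sigma$. Its equation \eqref{weak} admits every $v\in C_c^\infty(B)^3$, and the boundary term is zero because $E_T=0$. So $E$, extended by zero to $B\cap\Om_2$, belongs to $H(\curl,B)$ and solves $\curl\curl E=k_1^2E$ in $B$. By analyticity it vanishes in $B$, and then in $\Om_1$. As this holds for every total field, it contradicts Lemma \ref{runge} and proves the claim.

Each of the pairs $\G_1,\G_2$ and $\wi\G_1,\wi\G_2$ consists of open sets with dense union in $S_1$. The claim therefore shows that $\G_j$ and $\wi\G_j$ have the same closure for $j=1,2$, and that $\la=\wi\la$ if $\G_2\ne\emptyset$.
\end{proof}

Theorems \ref{interface} and \ref{obstacle} together give the theorem of Liu, Zhang and Yang.

\begin{theorem}\label{main}
Assume $\im k_1>0$. If two scatterers have the same electric far field pattern $E^\infty(\wh x,d,q)$ for all $\wh x,d\in S^2$ and $q\in\R^3$, then they have the same interface $S_0$, the same obstacle $\Om_2$ and the same boundary condition $\mathscr B$.
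\end{theorem}

\begin{remark}
Section \ref{sec3} never compares the materials of the two layers. The interface is therefore determined even when $k_1,\la_E,\la_H$ are unknown, provided the layer absorbs. The condition $\im k_1>0$ is essential to that section and to our proof of Theorem \ref{exist}. In Section \ref{sec4} it serves only to guarantee that the direct problem is solvable for plane waves and for sources $J\in L^2(B)^3$. Whenever that is known, the proof of Theorem \ref{obstacle} applies unchanged to real $k_1$, a case that \cite{LZY} allows when $S_0$ is given.
\end{remark}

\end{document}
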